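# Birkhoff sums of Saint-Petersburg type potentials with an arbitrary growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the Birkhoff sums, under the doubling map, of the Saint-Petersburg potential, of $1/x$, or of a more general potential with a power singularity at $0$. For every nondecreasing $\Psi$ we give a necessary and sufficient condition for $\{x:S_n(x)/\Psi(n)\to1\}$ to be nonempty, and we compute its Hausdorff and packing dimensions. No regularity or growth condition is imposed on $\Psi$. This extends results of Kim, Liao, Rams and Wang for particular rates.

## 1. Introduction

Let $Tx=2x-\lceil 2x\rceil+1$ on $(0,1]$. We identify $x$ with its binary expansion $x_1x_2\cdots$ containing infinitely many 1s, so that $T$ is the shift. Let $z(x)$ be the number of initial zeros of $x$. The Saint-Petersburg potential is $\varphi(x)=2^{z(x)}$. For a potential $g$ and a rate $\Psi$, put
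$$S_n(x)=\sum_{i=0}^{n-1}g(T^ix),\qquad E(\Psi)=\{x:S_n(x)/\Psi(n)\to1\}.$$
The level set with limit $\beta\in(0,\infty)$ is $E(\beta\Psi)$. Logarithms and entropies are in base 2. Intervals of times or positions are sets of integers.

### Previous results

To my knowledge, the best results for $\varphi$ and $1/x$ are those of Kim, Liao, Rams and Wang [6].

* For $g=\varphi$ and $\Psi(n)=\alpha n$, they express $\dim_HE(\Psi)$ as a Legendre transform.
* For $g=\varphi$ and $g=1/x$, they show that $E(\beta\Psi)$ has dimension 1 when $\Psi(n)$ is $n\log n$, $n^a$ with $a>1$, or $2^{n^\gamma}$ with $0<\gamma<1/2$. It is empty for $2^{n^\gamma}$ with $\gamma\ge1/2$. They also treat the limits $0$ and $\infty$ for these rates.
* Their Lemma 3.5 is a general sufficient condition for full dimension. It applies only to rates with $\Psi(n)/n\to\infty$ and $\Psi(n+1)/\Psi(n)\to1$.

Related work concerns other systems or singularities. Birkhoff averages for maps with infinitely many branches are studied in [2, 5]. Liao and Rams [7] treat specific fast rates for Gauss-like systems. Gohlke, Lamprinakis and Schmeling [4] treat power rates for a logarithmic singularity. For sums of continued fraction digits, Fang, Moreira and Zhang [3] give sufficient conditions for full dimension and for a dimension drop. They also show that certain step-like rates give intermediate dimensions.

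### The new result

Call $g:(0,1]\to(0,\infty)$ *admissible* if there are $s>0$ and $C\ge1$ such that

* **(G1)** $C^{-1}\le g(x)2^{-sz(x)}\le C$ for all $x$;
* **(G2)** $\omega(L):=\sup\{|g(y)/g(x)-1|:x_i=y_i\text{ for }i\le z(x)+1+L\}\to0$ as $L\to\infty$.

Examples are $\varphi^s$, $x^{-s}$, and their products with positive continuous functions on $[0,1]$. With $\mu$ ranging over $T$-invariant probability measures, define
$$\alpha_*=\min_\mu\int g\,d\mu,\qquad h(\alpha)=\max\Big\{h_\mu:\int g\,d\mu\le\max(\alpha,\alpha_*)\Big\}.$$
For $\varphi$ and $1/x$ we have $\alpha_*=1$.

Let $\Psi$ be nondecreasing and unbounded. This loses nothing, since if $E(\Psi)\neq\emptyset$ then $\Psi$ tends to infinity and is asymptotic to its running maximum. Changing finitely many values, we assume $\Psi\ge2$. Put
$$\ell(n)=s^{-1}\log\Psi(n+1).$$
Consider the following two conditions as $n\to\infty$:
$$\max_{0\le k\le n}\big[\alpha_*(n-k)-\Psi(n)+\Psi(k)\big]=o(\Psi(n)),\tag{A}$$
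$$\inf_{u\in(0,1]}\ \max_{0\le j\le2\ell(n)}\frac{|\Psi(n)+S_j(u)-\Psi(n+j)|}{\Psi(n+j)}\longrightarrow0.\tag{B}$$
Condition (A) says that $\Psi$ is not too flat. Condition (B) is local. At most five runs of zeros of $u$ contribute significantly to it, so it says that near $n$ the rate is essentially a constant plus the contributions of a few disjoint runs.

The dimension formula uses the following objects, defined for each integer $m\ge1$.

* Call $p$ an *$m$-jump* if $\Psi(p+1)\ge(1+2^{-m})\Psi(p)$. Let $J_m$ be the union of the intervals $(p,p+\ell(p)]$ over all $m$-jumps $p$.
* Cut each $(2^k,2^{k+1}]$, $k\ge m$, into $2^m$ equal intervals, and call the resulting family $\mathcal P_m$.
* An interval $I=(c,d]\in\mathcal P_m$ has *slope* $\sigma(I)=(\Psi(d)-\Psi(c))/|I|$. It is *low* if $\Psi(d)\le md$, and *high* otherwise.

Set
$$e_m(n)=\begin{cases}h(\sigma(I))&\text{if $n$ lies in a low interval }I,\\ 1&\text{if $n$ lies in a high interval and }n\notin J_m,\\ 0&\text{otherwise,}\end{cases}\qquad H_m(N)=\sum_{n=1}^Ne_m(n).$$

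**Theorem.** *Let $g$ be admissible and let $\Psi$ be nondecreasing and unbounded. Then $E(\Psi)\ne\emptyset$ if and only if (A) and (B) hold. In that case*
$$\dim_HE(\Psi)=\lim_{m\to\infty}\liminf_{N\to\infty}\frac{H_m(N)}N,\qquad \dim_PE(\Psi)=\lim_{m\to\infty}\limsup_{N\to\infty}\frac{H_m(N)}N.$$

In particular, the theorem gives both dimensions of $\{y:S_n(y)\sim S_n(x)\}$ for every $x$. The following consequences hold for every admissible $g$.

**Corollary 1 (all superlinear rates).** *If $\Psi(n)/n\to\infty$, then $E(\Psi)\neq\emptyset$ if and only if (B) holds. In that case*
$$\dim_HE(\Psi)=1-\lim_m\overline{\operatorname{dens}}\,J_m,\qquad \dim_PE(\Psi)=1-\lim_m\underline{\operatorname{dens}}\,J_m.$$

**Corollary 2 (the exact threshold).** *Suppose $\Psi(n)/n\to\infty$ and $\Psi(n+1)/\Psi(n)\to1$, and let $0<\beta<\infty$. Then $\dim_HE(\beta\Psi)=1$ if*
$$\Psi\big(n+\lceil\log\Psi(n)\rceil\big)/\Psi(n)\to1,\tag{1}$$
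*and $E(\beta\Psi)=\emptyset$ otherwise.*

For $2^{n^\gamma}$, condition (1) means $\gamma<1/2$. For $\varphi$, the sufficiency of (1) is essentially contained in [6, Lemma 3.5]. The corollary shows that it is also necessary, even for nonemptiness.

**Corollary 3 (oscillating linear rates).** *Let $f:[0,\infty)\to[\alpha_*,\infty)$ be bounded and uniformly continuous, and let $\Psi(n)=\int_1^nf(\log t)\,dt$. Then $E(\Psi)\neq\emptyset$. Its Hausdorff and packing dimensions are the lower and upper limits of $N^{-1}\int_1^Nh(f(\log t))\,dt$.*

Constant $f$ gives the Birkhoff spectrum $h(\alpha)$. For $\varphi$ this is [6, Theorem 1.1] in variational form. The spectrum of $1/x$ is not treated in [6].

**Corollary 4 (intermediate dimensions).** *For each $\delta\in(0,1)$ there is an increasing $\Psi$, within constant factors of $2^{\sqrt n}$, with $\dim_HE(\Psi)=\delta$. There is also a superlinear increasing $\Psi$ with $\dim_HE(\Psi)=1/3$ and $\dim_PE(\Psi)=2/3$.*

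By contrast, $E(2^{\sqrt n})$ is empty. At the end of the paper we also determine when the sets with limit $0$ or $\infty$ have full dimension.

## 2. Preliminaries

Constants in $O$, $\ll$ and $\asymp$ depend only on $g$ unless indicated. Terms $o(\cdot)$ are taken with all other parameters fixed. We write $[w]$ for the cylinder of a word $w$.

Every $x$ is a unique concatenation of *blocks* $0^{r-1}1$ with $r\geq1$. A block in positions $(p,p+r]$ *starts at time $p$*. Its *terms* are $g(T^ix)$ for $p\le i<p+r$. We use two facts repeatedly.

* By (G1), the first term of the block and the sum of its terms are both $\asymp2^{sr}$.
* By (G2), if $y$ agrees with $x$ on the block and the next $L$ positions, then each term changes by a relative amount at most $\omega(L)$.

**Lemma 1.** *Let $K,\lambda\ge1$. Among the blocks of a point that start in $[a,a+K\lambda]$, those with first term at most $M$ have total sum $\ll K(M+\lambda2^{s\lambda/2})$.*

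*Proof.* At most $2K+1$ of them have length at least $\lambda/2$, and each contributes $O(M)$. There are at most $K\lambda+1$ others, and each contributes $O(2^{s\lambda/2})$. ∎

For $\lambda=\ell(n)$, the quantity $\lambda2^{s\lambda/2}$ is $o(\Psi(n+1))$.

The next lemma adapts the idea of [6, Lemma 3.2]: a short word can produce a prescribed sum.

**Lemma 2.** *For each $\varepsilon\in(0,1)$ there is $\Lambda$ with the following property. For every $V\ge0$ there is a word $w$ ending in 1, with $|w|\le\Lambda\log(2+V)$, such that $|S_{|w|}-V|\le\varepsilon V+\Lambda$ on $[w]$.*

We call $w$ a *payment word* for $V$.

*Proof.* Choose $L$ with $\omega(L)\le\varepsilon/4$. Let $U_r=S_r(0^{r-1}1^\infty)\asymp2^{sr}$ and $v_r=0^{r-1}1^{L+1}$. On $[v_r]$ we have $|S_{|v_r|}-U_r|\le\varepsilon U_r/4+CL$.

For large $V$, choose $r$ with $\varepsilon V\ll U_r\le\varepsilon V/4$. Then $\lfloor V/U_r\rfloor=O(1/\varepsilon)$ copies of $v_r$ form a suitable word. For the remaining bounded range of $V$, take $w=1$. ∎

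**Lemma 3.** *The extrema defining $\alpha_*$ and $h$ are attained. The function $h$ is nondecreasing, uniformly continuous, and concave on $[\alpha_*,\infty)$. For any $\varepsilon,M>0$, the following hold for all large $n$.*

1. *$S_n\ge(\alpha_*-\varepsilon)n$ everywhere.*
2. *For all $\alpha\in[0,M]$, at most $2^{n(h(\alpha)+\varepsilon)}$ cylinders of length $n$ contain a point with $S_n\le n\alpha$.*
3. *For all $\alpha\in[\alpha_*,M]$, there are at least $2^{n(h(\alpha)-\varepsilon)}$ words $w$ of length $n$, ending in 1, such that $|S_n-n\alpha|\le\varepsilon n$ on $[w]$.*

*Proof.* By (G1) and (G2), $g$ extends to a continuous map $\{0,1\}^{\mathbb N}\to(0,\infty]$, infinite only at $0^\infty$. Invariant measures with finite integral are carried by $(0,1]$. On the compact set of shift-invariant measures, $\int g\,d\mu$ is affine and lower semicontinuous, and entropy is affine and upper semicontinuous.

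Hence the extrema are attained, and $h$ is concave and right-continuous on $[\alpha_*,\infty)$. It is therefore continuous on $\mathbb R$. Being monotone and bounded, it is uniformly continuous. Using a finite net of values, it suffices to prove parts 2 and 3 for fixed $\alpha$.

If part 1 failed for infinitely many $n$, a limit of the corresponding empirical measures would have integral at most $\alpha_*-\varepsilon$, which is impossible.

For part 2, choose a point with $S_n\le n\alpha$ in each cylinder counted, and average their empirical measures. Misiurewicz's argument [8, proof of Theorem 8.6] gives an invariant limit measure whose entropy is at least the upper exponential growth rate of the count. Its integral is at most $\alpha$ by lower semicontinuity.

For part 3, first let $\nu$ be ergodic with $g\in L^1(\nu)$. For $\nu$-almost every $x$ we have $S_n(x)/n\to\int g\,d\nu$, and hence $\max_{i<n}g(T^ix)=o(n)$. Let $y\in[x_1\cdots x_{n-1}1]$. The blocks of $y$ starting before time $n$ are those of $x$, with the last possibly shortened. All but the last $L+1$ are followed by the same $L$ digits as in $x$. Thus, for $L\geq1$,
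$$S_n(y)\le(1+\omega(L))S_n(x)+O\big(L\max_{i<n}g(T^ix)\big).$$
Fix $\eta>0$. For large $n$, the Shannon–McMillan–Breiman theorem now gives at least $2^{n(h_\nu-\eta)}$ words ending in 1 on whose cylinders $S_n\le n(\int g\,d\nu+\eta)$.

Let $\mu$ attain $h(\alpha)$. By ergodic decomposition, $(h_\mu,\int g\,d\mu)$ is approximated by finite convex combinations of such pairs $(h_\nu,\int g\,d\nu)$. Concatenate words in these proportions. For all large $k$ this gives at least $2^{k(h(\alpha)-2\eta)}$ words $v$ of length $k$, ending in 1, with $S_k\le k(\alpha+2\eta)$ on $[v]$.

Take $k=n-\lceil\sqrt n\rceil$, and choose $L$ with $\omega(L)\le\eta$. To each $v$ append $1^L$, then a payment word of accuracy $\eta$ for $\max(0,k\alpha-S_k(v1^\infty))$, and then 1s up to length $n$. There is room because the payment word has length $O_{\eta,\alpha}(\log n)$. On the resulting cylinders, $|S_n-n\alpha|\le O_\alpha(\eta n)+o(n)$. Taking $\eta$ small proves part 3. ∎

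For $I=(c,d]\in\mathcal P_m$, note that $2^{-m-1}d\le|I|\le2^{-m}c$. Write $\underline D_m$ and $\overline D_m$ for the lower and upper limits of $H_m(N)/N$.

**Lemma 4.** *Assume (A), and fix $m,m'$.*

1. *As a low interval $I\in\mathcal P_m$ moves to infinity, $\sigma(I)\ge\alpha_*-o(1)$ and $|I\cap J_{m'}|=o(|I|)$.*
2. *If $m'>m$, then $H_{m'}(N)\le H_m(N)+2^{1-m}N+o(N)$. Consequently $\lim_m\underline D_m$ and $\lim_m\overline D_m$ exist.*

*Proof.* Let $I=(c,d]$ be low. Then $\Psi(d)=O_m(|I|)$, so (A) gives the slope bound. There are $O_{m,m'}(\log d)$ $m'$-jumps $p<d$, and each has $\ell(p)=O_m(\log d)$. This proves part 1.

For part 2, compare $e_m$ and $e_{m+1}$ on a distant interval $I\in\mathcal P_m$, whose halves belong to $\mathcal P_{m+1}$. If $I$ is low, so are its halves, because $m(1+2^{-m})\le m+1$. Part 1, concavity and uniform continuity then give
$$\sum_Ie_{m+1}\le\sum_Ie_m+o(|I|).$$
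The same holds if $I$ is high. On a high half, use $J_m\subset J_{m+1}$. On a low half, part 1 shows that $e_m=1$ at all but $o(|I|)$ positions.

The interval containing $N$ has length at most $2^{-m}N$. Hence $H_{m+1}(N)\le H_m(N)+2^{-m}N+o(N)$, and we iterate. ∎

## 3. Necessity and the upper bounds

Let $x\in E(\Psi)$. Then $\max_{k\le n}|S_k(x)-\Psi(k)|=o(\Psi(n))$, and $n\ll\Psi(n)$ for large $n$. Taking $u=T^nx$ proves (B). Lemma 3(1) gives $S_n(x)-S_k(x)\ge(\alpha_*-\varepsilon)(n-k)-O_\varepsilon(1)$ for every $\varepsilon>0$, which proves (A).

Fix $m$ and $\varepsilon>0$, and let $\eta>0$ be small in terms of both. The set $E(\Psi)$ is covered by the countably many sets
$$E_k=\{y:|S_n(y)-\Psi(n)|\le\eta\Psi(n)\text{ for all }n\ge k\}.$$
Let $y\in E_k$. If $I=(c,d]$ is low and $c\geq k$, then
$$S_{|I|}(T^cy)\le|I|\big(\sigma(I)+\eta m2^{m+2}\big).$$
Slopes of low intervals are at most $m2^{m+1}$. By Lemma 3(2), for distant low $I$ there are at most $2^{|I|(h(\sigma(I))+\varepsilon)}$ possibilities for the digits of $y$ in $I$.

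If $p\ge k$ is an $m$-jump, then
$$g(T^py)\ge\Psi(p+1)-\Psi(p)-2\eta\Psi(p+1)\ge2^{-m-2}\Psi(p+1).$$
So $y$ has only zeros on $(p,p+\ell(p)-C_m]$, for a constant $C_m$. Let $J'$ be the union of these intervals. All but finitely many points of $J_m\setminus J'$ lie within $C_m+1$ of the right end of a component of $J'$. The components are either finite in number or have lengths tending to infinity. Hence $J_m\setminus J'$ has density zero.

It follows that $E_k$ meets at most $2^{H_m(N)+(\varepsilon+2^{-m})N+o(N)}$ cylinders of length $N$. Bounding Hausdorff and packing dimension by lower and upper box dimension, and using countable stability, we get
$$\dim_HE(\Psi)\le\underline D_m+\varepsilon+2^{-m},\qquad\dim_PE(\Psi)\le\overline D_m+\varepsilon+2^{-m}.$$
Let $\varepsilon\to0$ and $m\to\infty$.

## 4. Gluing the local solutions

Condition (B) provides a different point $u$ for each $n$. We first replace these by a single orbit.

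**Proposition 5.** *If (B) holds, there is $x\in(0,1]$ such that $R(n)=S_n(x)-\Psi(n)$ satisfies, for every $K\ge1$,*
$$\max_{n\le t\le n+K\ell(n)}\frac{|R(t)-R(n)|}{\Psi(t)}\to0.\tag{2}$$

*Proof.* Choose points $u^n$ for which the maximum in (B) is at most $\eta_n$, where $\eta_n$ decreases to 0. Put $\theta_n=\sqrt{\eta_n}+1/\ell(n)$. Then $\theta_n\to0$, $\eta_n=o(\theta_n)$ and $\log(1/\theta_n)=o(\ell(n))$.

Begin $x$ with a long string of 1s, and continue in segments. Suppose $x$ is defined up to position $a$. Write $u=u^a$ and $\lambda=\ell(a)$. Since $g(u)\le2\Psi(a+1)$, the first block of $u$ has length at most $\lambda+O(1)$.

* *Case 1.* Some later block of $u$ starts at a time $j\le3\lambda/2$ and has first term at least $\theta_a\Psi(a+1)$. Take the least such $j$ and append $u_1\cdots u_j$.
* *Case 2.* Otherwise, put $j=\lfloor3\lambda/2\rfloor$ and append $u_1\cdots u_{j-1}1$.

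Continue from $b=a+j$. In both cases the segment ends in 1 and contains the whole first block of $u$. By Lemma 1, the other blocks of $u$ starting before time $j$ have total sum $o(\Psi(a+1))$. In particular, $S_j(u)\ll\Psi(a+1)$. We claim that
$$S_i(T^ax)-S_i(u)=o(\Psi(a+1))\quad\text{uniformly for }i\le j.\tag{3}$$

In Case 2, the first block is followed by the same $\lambda/2-O(1)$ digits in $T^ax$ and in $u$. The other blocks of the segment are those of $u$, with the last possibly shortened, so they are negligible for both points. This gives (3).

In Case 1, the choice of $u^a$ and $u^b$ gives
$$\Psi(b+1)\ll\Psi(a+1)+g(T^ju)\ll g(T^ju)/\theta_a,$$
$$|g(u^b)-g(T^ju)|\le3\eta_a\Psi(b+1).$$
Thus $g(u^b)$ and $g(T^ju)$ are both $\gg\theta_a\Psi(b+1)$. Both points therefore begin with at least $(1-o(1))\ell(b)$ zeros. The next segment contains the first block of $u^b$, so $T^ax$ and $u$ agree in at least $j+\ell(b)/2$ initial digits. Since $u_j=1$, (G2) gives (3). We have also shown that the next segment has length at least $\ell(b)/2$.

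By (3) and the choice of $u^a$, on each segment we have $R(t)-R(a)=o(\Psi(t))$ uniformly for $a\le t\le b$. Of any two consecutive segments starting after $n$, one has length at least $\ell(n)/2$. Hence $[n,n+K\ell(n)]$ meets $O(K)$ segments. Adding their errors proves (2). ∎

The point $x$ need not lie in $E(\Psi)$, because its errors may accumulate. The next construction removes the accumulation while leaving as many digits free as possible.

## 5. Existence and the lower bounds

Assume (A) and (B), and fix $x$ from Proposition 5. By (A), $n\ll\Psi(n)$ for large $n$. By (2),
$$g(T^px)=\Psi(p+1)-\Psi(p)+o(\Psi(p+1)).\tag{4}$$
Hence a block of $x$ starting at a large time $p$ has length at most $\ell(p)+O(1)$.

Fix $0<\varepsilon\le1/2$, and choose parameters in the following order.

* Take an integer $L\ge1/\varepsilon$ with $\omega(L)\le\varepsilon$, and put $\Gamma=C2^{2sL}$.
* Take $\Lambda$ from Lemma 2, and $K\ge\max(1,2s\Lambda/\varepsilon)$.
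* Take any integer $m\ge\max(\alpha_*,\Gamma/\varepsilon)$ with $(K+m)2^{-m}\le\varepsilon^2$.

**Proposition 6.** *Let $a_0$ be sufficiently large, with $x_{a_0}=1$. Then $(a_0,\infty)$ can be cut into finite windows $(a,b]$ with $x_b=1$, each carrying a nonempty set of permitted words. Every permitted word begins with $x_{a+1}\cdots x_{a+L}$ and ends in 1. For every $t>a_0$ the following hold.*

1. *Suppose $y$ has permitted words in all windows up to and including the one containing $t$, and agrees with $x$ in the next $L$ positions. Then*
$$|S_t(y)-S_{a_0}(y)-\Psi(t)+\Psi(a_0)|\ll\varepsilon\Psi(t).$$
2. *If the permitted words are chosen independently and uniformly, each string of digits on $(a_0,t]$ has probability at most $2^{-H_m(t)+H_m(a_0)+O(\varepsilon t)}$.*

*Proof.* Here $o(\cdot)$ refers to $a_0\to\infty$, uniformly over later times. We may assume $y_{a_0}=1$, since this digit does not affect $S_t(y)-S_{a_0}(y)$.

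**Step 1: the windows.** Starting from $a=a_0$, let $b$ be the least integer with $b\ge a+K\ell(a)$ and $x_b=1$, and repeat from $b$. Each window $W=(a,b]$ is a union of blocks of $x$ that start before time $a+K\ell(a)$. Apply (2) at $a$ and at the start of the last block, and use the bound on block lengths. For $t\in W$ this gives
$$R(t)-R(a)=o(\Psi(t)),\qquad t-a\le(K+2)s^{-1}\log\Psi(t).\tag{5}$$

Call $I=(c,d]\in\mathcal P_m$ *tame* if $c\ge a_0$, $I$ is low, and $\sigma(I)\le m$. By (5), a window meets a tame $I$ in $O_{K,m}(\log d)$ positions. So the windows contained in $I$ cover all but $o(|I|)$ of it. Merge them into one *long* window.

The remaining windows are *short*. Let $Z$ be their union. A short window $(a,b]$ is *quiet* if $\Psi(b)\le(1+\varepsilon)\Psi(a)$, and *active* otherwise.

We now bound the size of $Z$. The high intervals contained in $(a_0,t]$ lie in $[1,\Psi(t)/m]$. The intervals of slope greater than $m$ contained in $(a_0,t]$ have total length at most $\Psi(t)/m$. The incomplete intervals at the two ends have total length at most $2^{1-m}t$. Tame intervals contribute $o(t)$. Therefore
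$$\Gamma\,|Z\cap(a_0,t]|\ll\varepsilon\Psi(t).\tag{6}$$

Let $\Phi$ be obtained from $\Psi$ by linear interpolation across each tame interval. It is nondecreasing, and
$$|\Phi(t)-\Psi(t)|\le m2^{-m}t\ll\varepsilon^2\Psi(t).\tag{7}$$
Put $Q(t)=S_t(y)-\Phi(t)$. We shall choose the permitted words so that, for each window $W=(a,b]$ and each $t\in W$,
$$|Q(b)-Q(a)|\ll\varepsilon\big(\Psi(b)-\Psi(a)+\Phi(b)-\Phi(a)+|W|\big)+\Gamma|W\cap Z|,\tag{8}$$
$$|Q(t)-Q(a)|\ll\varepsilon\Psi(t)+\Gamma|(a,t]\cap Z|.\tag{9}$$
Part 1 then follows by summing (8) over completed windows, using (9) for the last window, and applying (6) and (7).

**Step 2: long windows.** Let $W\subset I$ be long. Permit the words $x_{a+1}\cdots x_{a+L}1w$, where $w$ ranges over the words of length $|W|-L-1$ given by Lemma 3(3) for $\alpha=\max(\sigma(I),\alpha_*)\le m$.

By Lemma 4(1), $\alpha=\sigma(I)+o(1)$. Also $\Phi(b)-\Phi(a)=\sigma(I)|W|$. This gives (8). Both $S_t(y)$ and $\Phi(t)$ increase across $W$ by $O(m|I|)\ll\varepsilon^2\Psi(a)$, which gives (9).

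**Step 3: quiet windows.** Put $V=\Phi(b)-\Phi(a)$. By (7), $V\ll\varepsilon\Psi(a)$. A payment word $w$ for $V$ therefore has length at most $2s\Lambda\ell(a)\le\varepsilon|W|$.

Copy the first $L$ digits of the window from $x$, and put $1w$ at its end. Put 1 at each remaining position divisible by $L$. All other positions are *free* and may carry either digit.

Before $w$, every run of zeros is shorter than $2L$, so every term is at most $\Gamma$. The word $w$ contributes $V$ with error at most $\varepsilon V+\Lambda$. Since $\Lambda\le\varepsilon\min(|W|,\Psi(a))$ for large $a_0$, both (8) and (9) follow.

**Step 4: active windows.** Call a block $(p,p+r]\subset W$ of $x$ *big* if $p$ is an $m$-jump. Copy from $x$:

* the first $L$ digits and the last digit of $W$;
* the digits in $[p,p+r+L]\cap W$, for every big block.

Put 1 at each remaining position divisible by $L$. All other positions are free.

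Every big block is then a block of $y$, followed by the same $L$ digits as in $x$. Near $b$ this uses the agreement of $y$ and $x$ in the $L$ positions after the window.

A copied zero outside the big blocks lies within $L$ positions after a 1 of $y$, so it is among the first $L$ zeros of its run. Fewer than $L$ consecutive positions are free. Hence every other block of $y$ in $W$ has fewer than $2L$ zeros, and its terms are at most $\Gamma$.

Let $P(t)$ be the sum of the terms $g(T^ix)$, $a\le i<t$, that belong to big blocks. We have shown that
$$|S_t(y)-S_a(y)-P(t)|\le\varepsilon P(t)+\Gamma(t-a).$$
By (4), each other block of $x$ starting in $[a,t)$ has first term at most $2^{1-m}\Psi(t)$. By Lemma 1, their total sum is $O(K2^{-m}\Psi(t))+o(\Psi(t))$. Together with (5), this gives
$$P(t)=\Psi(t)-\Psi(a)+O(\varepsilon^2\Psi(t)).$$
Using (7), we conclude that
$$|Q(t)-Q(a)|\ll\varepsilon(\Psi(t)-\Psi(a))+\varepsilon^2\Psi(t)+\Gamma(t-a).$$
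This implies (9). It also implies (8), because $\varepsilon\Psi(b)\le2(\Psi(b)-\Psi(a))$ in an active window. Part 1 is proved.

**Step 5: counting.** Let $F(t)$ be the number of free positions in $(a_0,t]$, plus the sum of $\log\#\{\text{permitted words}\}$ over the long windows contained in $(a_0,t]$. Each string on $(a_0,t]$ has probability at most $2^{-F(t)}$.

The positions of $Z\cap(a_0,t]$ that are neither free nor in $J_m$ are of three kinds.

* Multiples of $L$. There are at most $\varepsilon t$ of these.
* Positions in payment words. There are at most $\varepsilon t$ of these, because each payment word occupies at most the final $\varepsilon$-fraction of its window.
* At most $O(L)$ further positions per window and per big block. Indeed, a big block starting at $p$ has length at most $\ell(p)+O(1)$, and $(p,p+\ell(p)]\subset J_m$.

The lengths of windows tend to infinity. So do the lengths of big blocks, since by (4) their first terms are $\gg2^{-m}\Psi(p+1)$. The third kind therefore contributes $o(t)$. Thus all but $O(\varepsilon t)$ positions of $(Z\setminus J_m)\cap(a_0,t]$ are free.

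Now consider the intervals $I\in\mathcal P_m$ contained in $(a_0,t]$. They cover all but $2^{1-m}t$ positions. A tame $I$ contributes at least $|I|(h(\sigma(I))-2\varepsilon)$ to $F(t)$ through its long window. Any other $I$ lies in $Z$ and satisfies
$$\sum_Ie_m\le|I\setminus J_m|+o(|I|).$$
This holds by definition if $I$ is high, and by Lemma 4(1) and $h\le1$ if $I$ is low. Hence $F(t)\ge H_m(t)-H_m(a_0)-O(\varepsilon t)$, which proves part 2. ∎

### End of the proof of the Theorem

Take $\varepsilon_j=2^{-j}$, and choose the corresponding parameters with $L_j$ and $m_j$ strictly increasing. Stage $j$ is the construction of Proposition 6 with these parameters, started at $a_0=N_j$. Take any allowed $N_1$. Given $N_j$, let $N_{j+1}$ be the end of a window of stage $j$, so large that:

* $N_{j+1}$ is an allowed starting point for stage $j+1$;
* $N_{j+1}\ge2N_j$ and $\Psi(N_{j+1})\ge2\Psi(N_j)$;
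* $H_{m_{j+1}}(N_{j+1})\le H_{m_j}(N_{j+1})+3\varepsilon_jN_{j+1}$, as Lemma 4(2) allows;
* $H_{m_{j+1}}(t)/t\ge\underline D_{m_{j+1}}-\varepsilon_j$ for all $t\ge N_{j+1}$;
* $H_{m_j}(t_j)/t_j\ge\overline D_{m_j}-\varepsilon_j$ for some $t_j\in(N_j,N_{j+1}]$.

Let $Y$ be the set of points that agree with $x$ up to $N_1$ and use permitted words of stage $j$ on $(N_j,N_{j+1}]$ for every $j$. Let $\mu$ be the probability measure on $Y$ given by independent uniform choices.

Since $L_{j+1}\ge L_j$, Proposition 6(1) applies throughout each stage. For $y\in Y$ and $N_j<t\le N_{j+1}$,
$$|S_t(y)-\Psi(t)|\le O_{N_1,\Psi}(1)+O\Big(\sum_{i<j}\varepsilon_i\Psi(N_{i+1})+\varepsilon_j\Psi(t)\Big).$$
The last term is $O(j2^{-j}\Psi(t))$. Hence $Y\subset E(\Psi)$, and in particular $E(\Psi)\ne\emptyset$.

Next, multiply the bounds of Proposition 6(2) over the stages. By the third condition above, the exponents telescope with total error $O_{N_1}(1)+O(j2^{-j}t)$. Thus, uniformly in $y$,
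$$\mu[y_1\cdots y_t]\le2^{-H_{m_j}(t)+o(t)}\qquad(N_j<t\le N_{j+1}).\tag{10}$$
The fourth condition and the mass distribution principle give $\dim_HY\ge\lim_m\underline D_m$.

By (10) at the times $t_j$, every set of positive outer $\mu$-measure has upper box dimension at least $\lim_m\overline D_m$. Every countable cover of $Y$ contains such a set. Packing dimension is the infimum, over countable covers, of the supremum of the upper box dimensions of the covering sets [1, Chapter 3]. So $\dim_PY\ge\lim_m\overline D_m$.

Together with Section 3, this proves the Theorem. ∎

## 6. Proofs of the corollaries

**Corollary 1.** Condition (A) is automatic. For each $m$, all but finitely many intervals are high. So $H_m(N)=N-|J_m\cap[1,N]|+o(N)$. ∎

**Corollary 2.** Suppose (1) holds. Iterating it gives $\Psi(n+\lfloor K\ell(n)\rfloor)\sim\Psi(n)$ for every fixed $K$. Also $\ell(n)=o(\Psi(n))$. So $\beta\Psi$ satisfies (B) with $u=1^\infty$. Each $J_m$ is finite, and Corollary 1 gives dimension 1.

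Conversely, let $x\in E(\beta\Psi)$. Since $\Psi(p+1)\sim\Psi(p)$, we have $g(T^px)=o(\Psi(p+1))$. Put $t=n+\lceil\log\Psi(n)\rceil$. The blocks of $T^nx$ starting before time $t-n$ have first terms $o(\Psi(t))$. Lemma 1 with $\lambda=\ell(n)$ gives $S_t(x)-S_n(x)=o(\Psi(t))$, which implies (1). ∎

**Corollary 3.** Condition (A) holds because $f\ge\alpha_*$, and (B) holds with $u=1^\infty$. For $m>\sup f$, all distant intervals are low. For $t\in I\in\mathcal P_m$, the difference $\sigma(I)-f(\log t)$ tends to 0 uniformly as $m\to\infty$. Apply the Theorem and the uniform continuity of $h$. ∎

**Corollary 4.** Let $x$ have zeros exactly on $X=\bigcup_{k\ge k_0}(p_k,p_k+r_k]$, with $k_0$ large, and put $\Psi(n)=S_n(x)$. Then $E(\Psi)\neq\emptyset$. We use two choices:

1. $p_k=\lfloor\kappa^2k^2\rfloor$ and $r_k=\lfloor\kappa k/s\rfloor$, where $\kappa=1/(2s(1-\delta))$;
2. $p_k=r_k=4^k$.

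Constants may now depend on $\delta$. In both cases $\Psi(n)\asymp2^{sr_k}$ on $(p_k,p_{k+1}]$ for large $k$, so $\Psi$ is superlinear. For large $m$, every large $p_k$ is an $m$-jump, and every large $m$-jump lies in some $[p_k,p_k+O_m(1)]$. At these jumps $\ell=r_k+O(1)$. So $J_m$ differs from $X$ by a set of density zero.

In the first case $\Psi(n)\asymp2^{\sqrt n}$, and $X$ has density $1/(2s\kappa)=1-\delta$. In the second case $X$ has upper density $2/3$ and lower density $1/3$. Apply Corollary 1. ∎

### The limits 0 and ∞

**Proposition 7.** *The set $\{S_n/\Psi(n)\to0\}$ has Hausdorff dimension 1 if $\Psi(n)/n\to\infty$, and is empty otherwise. The set $\{S_n/\Psi(n)\to\infty\}$ has Hausdorff dimension 1 if and only if $\log\Psi(n)=o(n)$.*

*Proof.* We always have $S_n\ge n/C$. The points with $x_{kL}=1$ for all $k$ satisfy $S_n=O_L(n)$ and form a set of dimension $1-1/L$. This proves the first assertion.

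If $\log\Psi(n)=o(n)$, prescribe zeros on $(2^k,2^k+\ell(2^{k+1})+k]$ for all large $k$. These positions have density zero, so the resulting set has dimension 1. Its points satisfy $S_n\gg2^{sk}\Psi(n)$ for $2^k<n\le2^{k+1}$.

Otherwise, there is $\theta>0$ with $\Psi(n)\ge2^{2s\theta n}$ for infinitely many $n$. For large such $n$, the inequality $S_n(x)\ge\Psi(n)$ forces $z(T^ix)\ge\lceil\theta n\rceil$ for some $i<n$. So $x$ lies in one of at most $n2^n$ cylinders of length $n+\lceil\theta n\rceil$. By countable stability, the Hausdorff dimension is at most $1/(1+\theta)$. ∎

We do not compute the exact dimension for the limit $\infty$ when it is less than 1.
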